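\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\surf}{\mathrm{surf}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[A Short Proof of Deconfinement in Codimension Two]{A Short Proof of the Deconfinement Transition for Potts Lattice Gauge Theory in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023, Duncan and Schweinhart proved an area law and a perimeter law, each with a limiting constant, for $(d-2)$-dimensional $q$-state Potts lattice gauge theory on $\Z^d$. The first holds when the dual random-cluster model is above its surface tension threshold, and the second when that model is subcritical. We give a short proof of their theorem. The main step is a bound on the effect of adding a single vertex to the dual graph. It replaces all constructions of plaquette surfaces, and it removes their hypothesis on the aspect ratio of the loops.
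\end{abstract}

\maketitle

\section{Introduction}

We consider Potts lattice gauge theory~\cite{Weg71,KPSS80} with spins on the $(d-2)$-cells of $\Z^d$. Its basic observable is the Wilson loop variable $W_\gamma$, the product of the spins on the boundary $\gamma$ of a $(d-1)$-dimensional rectangle. The deconfinement transition is a change in the rate at which the expectation of $W_\gamma$ decays as $\gamma$ grows. For Bernoulli plaquette percolation in $\Z^3$, an analogous transition was established by Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR83}. Our subject is the following result, whose terms are defined in Section~\ref{sec:background}.

\begin{Theorem}[Duncan and Schweinhart~\cite{DS23}]\label{thm:DS}
Let $\gamma$ run through a suitable family of rectangular boundaries. If the dual parameter $p$ exceeds $p_{\surf}$, then $-\log\E(W_\gamma)/\Area(\gamma)$ has a finite positive limit. If $p<p_c$, then $-\log\E(W_\gamma)/\Per(\gamma)$ has a finite positive limit.
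\end{Theorem}

For $q=2$ and $d=3$, the area law goes back to Bricmont, Lebowitz, and Pfister~\cite{BLP80} and Lebowitz and Pfister~\cite{LP81}. In the same case, Aizenman~\cite{Aiz25} recently gave another proof of a perimeter law lower bound, in terms of frustration in the dual Ising model. Forsstr\"om and Viklund~\cite{FV23} obtained finer asymptotics for $q=2$ at large $\beta$ by a cluster expansion.

The proof in~\cite{DS23} passes through the plaquette random-cluster model, an infinite volume coupling, and Alexander duality. Its most involved step is the existence of the perimeter constant. Following~\cite{ACCFR83}, the authors enclose each face of $\gamma$ in a tube, fill in the corners, and assemble a hypersurface that keeps dual loops from linking with $\gamma$. They then interpolate between boundary conditions, which is where suitability is needed.

We work with the dual bond model throughout. The Wilson loop expectation is the probability that no open cluster links with $\gamma$ modulo $q$. Let $g(A)$ be minus the logarithm of this probability for the free model on a finite vertex set $A$. Conditioning on the cluster of a new vertex $x$ shows that, for $p<p_c$,
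\[0\leq g(A\cup\{x\})-g(A)\leq C e^{-\kappa\,\mathrm{dist}(x,\gamma)}\]
uniformly in $A$ and $\gamma$. Adding vertices to the empty set gives the perimeter law. Adding them to an array of separated cubes along $\gamma$, on which the model is a product measure, gives the limiting constant. This use of the inequality is the new part of the proof.

The other ingredients have precedents. The linking criterion appears in~\cite{DS23}, and earlier in the physics literature (see~\cite{GLPR05}). We derive it from the coupling of flows with the random-cluster model~\cite{GJ09,ZMED20}, which has been applied to gauge theories in~\cite{HJK25,HK26}. Our area law argument is the tiling argument of~\cite{ACCFR83,BLP80,DS23}, and the passage to a nearby parameter with a unique infinite volume measure is taken from~\cite{DS23}. Bounding a Wilson loop from above by a product over disjoint regions is done in~\cite{MP80,ACCFR83,DS23}. Finally, conditioning on a cluster and then using monotonicity in the domain is a standard device; see for example~\cite{ADTW19}. We do not rely on any statement proved in~\cite{DS23}.

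\section{Background and Main Results}\label{sec:background}

Fix integers $d,q\geq2$ and a real number $\beta>0$. To put the dual model on $\Z^d$, we translate the gauge theory by $(\frac12,\dots,\frac12)$. It then lives on the cubical complex whose $d$-cells are the unit cubes centered at points of $\Z^d$. We call the $(d-1)$-cells \emph{plaquettes}. Each plaquette is crossed by exactly one edge of $\Z^d$. For a box $\Lambda\subset\Z^d$, let $\hat\Lambda$ be the complex formed by the closed cubes centered in $\Lambda$. Set $\Lambda_N=[-N,N]^d\cap\Z^d$. All distances are measured in the supremum norm.

\begin{Definition}
The Potts lattice gauge theory (PLGT) on $\hat\Lambda$ with free boundary conditions is the probability measure on cochains $f\in C^{d-2}(\hat\Lambda;\Z_q)$ proportional to
\[\exp\big(\beta\,\#\{\text{plaquettes }\sigma\text{ of }\hat\Lambda:\delta f(\sigma)=0\}\big)\,,\]
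where $\delta f(\sigma)=f(\partial\sigma)$. Wired boundary conditions are obtained by conditioning $\delta f$ to vanish on $\partial\hat\Lambda$. Given a $(d-2)$-cocycle $\eta$ on $\partial\hat\Lambda$, boundary conditions $\eta$ are obtained by conditioning $f$ to equal $\eta$ there.
\end{Definition}

A \emph{rectangle} $r$ is a union of plaquettes that, up to a lattice symmetry, has the form
\[[\tfrac12,n_1+\tfrac12]\times\dots\times[\tfrac12,n_{d-1}+\tfrac12]\times\{\tfrac12\}\,.\]
Write $m(r)=\min_i n_i$ and $\gamma=\partial r$. Let $\Area(\gamma)=|r|$ be the number of plaquettes of $r$, and let $\Per(\gamma)$ be the number of $(d-2)$-cells of $\gamma$. The Wilson loop variable is $W_\gamma(f)=e^{2\pi i f(\gamma)/q}$. A family of rectangles is called suitable in~\cite{DS23} if $m(r)\to\infty$ and $m(r)/\log\max_i n_i\to\infty$.

The \emph{random-cluster model} on a finite graph gives a set $\omega$ of open edges probability proportional to $(p/(1-p))^{|\omega|}q^{k(\omega)}$, where $k(\omega)$ counts its clusters, including isolated vertices. We use two kinds of graphs. For finite $A\subset\Z^d$, let $G^0_A$ be the subgraph induced by $A$. For a box $\Lambda$, let $G^1_\Lambda$ consist of the edges meeting $\Lambda$, with all endpoints outside $\Lambda$ identified to one vertex $*$. The corresponding free and wired measures are denoted $\phi^0_A$ and $\phi^1_\Lambda$. We write $p_c$ for the critical probability.

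\begin{Definition}
Let $\partial^+\Lambda_N$ and $\partial^-\Lambda_N$ be the sets of outside neighbors of $\Lambda_N$ with $x_d>0$ and $x_d<0$, respectively. Let $D_N$ be the event that no open path of $\Z^d$, made of edges meeting $\Lambda_N$, joins these two sets. The surface tension and its threshold are\footnote{The formula displayed in the arXiv version of~\cite{DS23} shows a connection where a disconnection is meant. Taking an upper limit spares us from proving that the limit exists. The treatment of edges within the boundary is immaterial, since the proof of Lemma~\ref{lem:tension} closes all those that cross the equator.}
\[\tau(p)=\limsup_{N\to\infty}\frac{-\log\phi^1_{\Lambda_N}(D_N)}{(2N)^{d-1}}\,,\qquad p_{\surf}=\inf\{p:\tau(p)>0\}\,.\]
\end{Definition}

Set $\beta_c=-\log(1-p_c)$, which is the critical point of the Potts model, and $\beta_{\surf}=-\log(1-p_{\surf})$. Also let
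\[\beta^*(\beta)=\log\frac{e^\beta+q-1}{e^\beta-1}\,.\]

\begin{Theorem}\label{thm:main}
Let $\nu$ be a weak limit of PLGTs on boxes increasing to $\Z^d$, with free, wired, or $\eta$ boundary conditions. There are constants $0<c_1,c_2<\infty$ so that, as $m(r)\to\infty$,
\begin{align*}
-\frac{\log\E_\nu(W_\gamma)}{\Area(\gamma)}&\to c_1 &&\text{if }\beta<\beta^*(\beta_{\surf})\,,\\
-\frac{\log\E_\nu(W_\gamma)}{\Per(\gamma)}&\to c_2 &&\text{if }\beta>\beta^*(\beta_c)\,.
\end{align*}
The constant $c_2$ depends only on $\beta$, $q$, and $d$. The constant $c_1$ may also depend on whether the boundary conditions are free.
\end{Theorem}

This is Theorem~\ref{thm:DS} without the suitability hypothesis. The two thresholds agree when $q=2$~\cite{LP81}; we do not address whether they agree in general. The dual parameter is
\begin{equation}\label{eq:p}
p=1-e^{-\beta^*(\beta)}=\frac{q}{e^\beta+q-1}\,.
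\end{equation}
As $\beta^*$ is a decreasing involution, the two regimes of the theorem are $p>p_{\surf}$ and $p<p_c$.

\section{Outline}

In the first part we list the facts we need about the random-cluster model (Section~\ref{sec:rcm}) and write $\E_\nu(W_\gamma)$ as the probability of a decreasing event in that model (Section~\ref{sec:relation}). In the second part we estimate this probability. Section~\ref{sec:area} treats the area law. Section~\ref{sec:perimeter} proves the inequality for adding a vertex, and Section~\ref{sec:constant} deduces the existence of $c_2$.

\part{Wilson Loops and the Dual Model}

\section{The Random-Cluster Model}\label{sec:rcm}

Under $\phi^0_A$, we regard all edges outside $G^0_A$ as closed. Inequalities between measures denote stochastic domination. The following results are the only probabilistic input to the proof.

\begin{Theorem}\label{thm:rcm}
Let $q\geq1$, $0<p<1$, and $b\in\{0,1\}$.
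\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \cite[Chapters 3 and 4]{Gri06} As boxes $\Lambda$ increase to $\Z^d$, the measures $\phi^b_\Lambda$ converge weakly to a measure $\phi^b$ that is invariant under lattice symmetries, and $\phi^0\leq\phi^1$. The finite and infinite volume measures satisfy the FKG inequality and increase with $p$. Under each of them, an edge is closed with conditional probability at least $1-p$ given the other edges.
\item \cite[Chapter 4]{Gri06} If $A\subset A'$ then $\phi^0_A\leq\phi^0_{A'}\leq\phi^0$. If $\Lambda\subset\Lambda'$ then $\phi^1_{\Lambda'}\leq\phi^1_\Lambda$ on the edges meeting $\Lambda$.
\item \cite[Theorems 4.63 and 5.33]{Gri06} We have $\phi^0=\phi^1$ for all $p<p_c$, and for all but countably many $p\in(0,1)$.
\item \cite{BK89}, \cite[Theorem 5.99]{Gri06} There is $\phi^b$-almost surely at most one infinite cluster.
\item \cite{DRT19} If $p<p_c$, there is a $\kappa>0$ so that, for every $t\geq0$, the cluster of the origin reaches distance $t$ with $\phi^b$-probability at most $e^{-\kappa t}$.
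\end{enumerate}
\end{Theorem}

\section{Wilson Loops as Probabilities}\label{sec:relation}

Orient the rectangle $r$. For an oriented edge $e$, let $\theta_r(e)$ be $1$ or $-1$ if $e$ crosses $r$ positively or negatively, and $0$ if it does not cross $r$. The \emph{flux} of a walk is the sum of $\theta_r$ over its steps.

\begin{Definition}
A graph is \emph{frustrated} if it contains a closed walk whose flux is nonzero modulo $q$. Let $V_r$ be the event that the open subgraph of $\Z^d$ is not frustrated. Let $V^b_{r,\Lambda}$ be the event that the open subgraph of $G^b_\Lambda$ is not frustrated.
\end{Definition}

These events are decreasing, and $V_r$ is the decreasing limit of the local events $V^0_{r,\Lambda}$. In this section, every box contains the endpoints of all edges crossing $r$.

\subsection{Finite Volume}

\begin{Proposition}\label{prop:finite}
Let $\nu_\Lambda$ be the PLGT on $\hat\Lambda$. Set $b=1$ for free boundary conditions, and $b=0$ for wired or $\eta$ boundary conditions. Then, with $p$ as in \eqref{eq:p},
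\[\E_{\nu_\Lambda}(W_\gamma)=\phi^b_\Lambda(V^b_{r,\Lambda})\,.\]
\end{Proposition}

\begin{proof}
View $F=\delta f$ as a function on the oriented edges of $G^1_\Lambda$, which correspond to the oriented plaquettes of $\hat\Lambda$. The equation $\delta F=0$ says that $F$ has zero divergence at each vertex of $\Lambda$, and hence also at $*$. That is, $F$ is a $\Z_q$-flow. Since $\hat\Lambda$ is contractible, every flow on $G^1_\Lambda$ is of the form $\delta f$.

Wired boundary conditions select the flows that vanish on the edges at $*$, which are the flows on $G^0_\Lambda$. Boundary conditions $\eta$ yield the same set of flows. Indeed, a $(d-2)$-cocycle on the sphere $\partial\hat\Lambda$ is a coboundary (a constant if $d=2$), so it extends to a cocycle on $\hat\Lambda$. We can therefore adjust the boundary values of $f$ to $\eta$ without changing $F$.

In each case the fibers of $f\mapsto F$ are cosets of a fixed subgroup. So, writing $v=e^\beta-1$ and $E$ for the edge set of $G^b_\Lambda$, the law of $F$ on the flows of $G^b_\Lambda$ is proportional to
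\[\prod_{e\in E}\big(1+v\,I_{\{F(e)=0\}}\big)=\sum_{\omega\subset E}v^{|E|-|\omega|}\,I_{\{F\text{ is supported on }\omega\}}\,.\]
The flows supported on $\omega$ form a group generated by the cycles of $\omega$. Such a flow is specified by arbitrary values on the edges outside a spanning forest, so the group has order $q^{|\omega|+k(\omega)-n}$, where $n$ is the number of vertices.

As $f(\gamma)=F(r)=\sum_{e\in E}\theta_r(e)F(e)$, the variable $W_\gamma$ is a character of this group. It is trivial exactly when $\omega$ is not frustrated, and otherwise it sums to zero. Summing over $F$ gives
\[\E_{\nu_\Lambda}(W_\gamma)=\frac{\sum_{\omega\in V^b_{r,\Lambda}}(q/v)^{|\omega|}q^{k(\omega)}}{\sum_\omega(q/v)^{|\omega|}q^{k(\omega)}}\,,\]
and $q/v=p/(1-p)$.
\end{proof}

One may also define free boundary conditions by leaving the plaquettes of $\partial\hat\Lambda$ out of the energy. The edges at $*$ then belong to every $\omega$ in the expansion, and the result is the wired measure on a box one layer smaller. This does not affect the limits below.

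\subsection{Infinite Volume}

\begin{Proposition}\label{prop:infinite}
For $b\in\{0,1\}$, we have $\phi^b_\Lambda(V^b_{r,\Lambda})\to\phi^b(V_r)$ as $\Lambda$ increases to $\Z^d$. In particular, with $\nu$ as in Theorem~\ref{thm:main} and $b$ as in Proposition~\ref{prop:finite},
\[\E_\nu(W_\gamma)=\phi^b(V_r)\,.\]
\end{Proposition}

\begin{proof}
Write $V^0_L$ and $V^1_L$ for the local events $V^0_{r,\Lambda_L}$ and $V^1_{r,\Lambda_L}$. Collapsing the complement of $\Lambda_L$ sends closed walks to closed walks of the same flux. Hence $V_r$ contains $V^1_L$ and is contained in $V^0_L$, and the same holds for $V^b_{r,\Lambda}$ when $\Lambda\supset\Lambda_{L+1}$. By weak convergence, it suffices to show that $\phi^b(V^0_L\setminus V^1_L)\to0$.

Let $\omega'$ be obtained from $\omega$ by closing the edges that cross $r$. On $V^0_L\setminus V^1_L$, there is an open simple cycle of $G^1_{\Lambda_L}$ with nonzero flux modulo $q$, and it passes through $*$. Follow it from $*$. Let $x$ be the start of its first edge crossing $r$, and let $y$ be the end of its last such edge. Both $x$ and $y$ are joined to the complement of $\Lambda_L$ in $\omega'$. They are not joined to each other in $\omega'$ within $\Lambda_L$, since such a path would complete the segment from $x$ to $y$ to a closed walk in $\Lambda_L$ of the same flux.

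There are finitely many possible pairs $(x,y)$. So if $V^0_L\setminus V^1_L$ occurs for infinitely many $L$, then $\omega'$ has two infinite clusters. The law of $\omega'$ is absolutely continuous with respect to $\phi^b$ by Theorem~\ref{thm:rcm}(i), so this has probability zero by Theorem~\ref{thm:rcm}(iv).
\end{proof}

\part{Proof of the Main Theorem}

\section{The Area Law}\label{sec:area}

Define
\[a_b(p)=\inf_s\frac{-\log\phi^b(V_s)}{|s|}\,,\]
where $s$ ranges over all rectangles. By symmetry, we may assume in this section that all rectangles lie in the hyperplane $H=\{x_d=\frac12\}$ and are oriented upward.

\begin{Lemma}\label{lem:fekete}
We have $a_b(p)<\infty$, and $-\log\phi^b(V_r)/|r|\to a_b(p)$ as $m(r)\to\infty$.
\end{Lemma}

\begin{proof}
Closing the edges that cross $s$ shows that $\phi^b(V_s)\geq(1-p)^{|s|}$, which gives finiteness. Now fix $s$, and tile $r$ by at most $|r|/|s|$ translates of $s$ and $o(|r|)$ leftover plaquettes. The flux through $r$ is the sum of the fluxes through the pieces. Thus $V_r$ occurs if the corresponding translates of $V_s$ occur and the edges crossing the leftover plaquettes are closed. By the FKG inequality,
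\[\phi^b(V_r)\geq\phi^b(V_s)^{|r|/|s|}(1-p)^{o(|r|)}\,.\]
As $s$ is arbitrary, the upper limit is at most $a_b(p)$. The lower limit is at least $a_b(p)$ by definition.
\end{proof}

\begin{Lemma}\label{lem:tension}
$a_1(p)\geq\tau(p)$.
\end{Lemma}

\begin{proof}
Fix a rectangle $s$ and a box $\Lambda$ containing the edges that cross it, and set $w=\phi^1_\Lambda(V^1_{s,\Lambda})$. Tile $H$ by translates $s+x$, and keep the tiles for which $\Lambda+x\subset\Lambda_N$. There are at most $(2N+1)^{d-1}/|s|$ of them, and they account for all but $O(N^{d-2})$ of the edges of $G^1_{\Lambda_N}$ that cross $H$.

Suppose that these leftover edges are closed, and that $V^1_{s+x,\Lambda+x}$ occurs for each tile that we kept. An open path from $\partial^-\Lambda_N$ to $\partial^+\Lambda_N$ would become a closed walk on collapsing the complement of $\Lambda+x$. Its flux through every tile would then vanish modulo $q$. But these fluxes sum to its net number of crossings of $H$, which is $1$. So $D_N$ occurs.

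By Theorem~\ref{thm:rcm}(ii), each of the tile events has $\phi^1_{\Lambda_N}$-probability at least $w$. The FKG inequality gives
\[\phi^1_{\Lambda_N}(D_N)\geq w^{(2N+1)^{d-1}/|s|}(1-p)^{O(N^{d-2})}\,,\]
and so $\tau(p)\leq-\log(w)/|s|$. As $\Lambda$ increases to $\Z^d$, we have $w\to\phi^1(V_s)$ by Proposition~\ref{prop:infinite}. Taking the infimum over $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of the area law in Theorem~\ref{thm:main}]
Let $p>p_{\surf}$. By Proposition~\ref{prop:infinite} and Lemma~\ref{lem:fekete}, the limit exists and equals $c_1=a_b(p)<\infty$. Use Theorem~\ref{thm:rcm}(iii) to choose $p'\in(p_{\surf},p)$ at which $\phi^0=\phi^1$. The events $V_s$ and $D_N$ are decreasing, so $a_0\leq a_1$ and the functions $a_0$ and $\tau$ are nondecreasing. Therefore
\[a_b(p)\geq a_0(p')=a_1(p')\geq\tau(p')>0\,.\qedhere\]
\end{proof}

\section{The Perimeter Law}\label{sec:perimeter}

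From now on $p<p_c$. We write $\phi=\phi^0=\phi^1$ and let $\kappa$ be as in Theorem~\ref{thm:rcm}(v). For finite $A\subset\Z^d$, set
\[g(A)=-\log\phi^0_A(V_r)\,.\]
Also set $g(\Z^d)=-\log\phi(V_r)$. By Proposition~\ref{prop:infinite},
\begin{equation}\label{eq:g}
-\log\E_\nu(W_\gamma)=g(\Z^d)=\lim_{L\to\infty}g(\Lambda_L)\,.
\end{equation}

\begin{Lemma}\label{lem:vertex}
For every rectangle $r$, every finite $A$, and every $x\notin A$,
\[0\leq g(A\cup\{x\})-g(A)\leq\frac{e^{-\kappa\,\mathrm{dist}(x,\gamma)}}{1-e^{-\kappa/2}}\,.\]
\end{Lemma}

\begin{proof}
The first inequality is Theorem~\ref{thm:rcm}(ii). For the second, let $B=A\cup\{x\}$ and condition $\phi^0_B$ on the open cluster $\mathcal C$ of $x$, including its edges. The edges leaving $\mathcal C$ are closed, so the weights factor and the rest of the configuration has law $\phi^0_{B\setminus\mathcal C}$. Since $B\setminus\mathcal C\subset A$, the rest is unfrustrated with probability at least $\phi^0_A(V_r)$. A graph is unfrustrated when all of its components are, so
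\begin{equation}\label{eq:key}
\phi^0_B(V_r)\geq\phi^0_B(\mathcal C\text{ is not frustrated})\;\phi^0_A(V_r)\,.
\end{equation}

Next, suppose that $\mathcal C$ lies in a solid cube that misses $\gamma$. The intersection of this cube with the hyperplane of $r$ is convex and misses $\partial r$, so it is either contained in $r$ or disjoint from $r$. In the first case, the flux of a closed walk in $\mathcal C$ is its net number of crossings of the hyperplane, which is zero. In the second, no edge of $\mathcal C$ crosses $r$. Either way $\mathcal C$ is not frustrated.

Thus a frustrated $\mathcal C$ reaches distance $\mathrm{dist}(x,\gamma)$ from $x$. By Theorem~\ref{thm:rcm}(ii) and~(v), this has probability at most $t=e^{-\kappa\,\mathrm{dist}(x,\gamma)}$. Since $\mathrm{dist}(x,\gamma)\geq\frac12$, we have $-\log(1-t)\leq t/(1-t)\leq t/(1-e^{-\kappa/2})$. Now take logarithms in \eqref{eq:key}.
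\end{proof}

Let $Y$ be the set of centers of the $(d-2)$-cells of $\gamma$, so that $|Y|=\Per(\gamma)$. For $y\in Y$ and $k\geq0$, define
\[\epsilon(k)=\frac{e^{\kappa/2}}{1-e^{-\kappa/2}}\sum_{x\in\Z^d:\,|x-y|\geq k}e^{-\kappa|x-y|}\,.\]
By symmetry, this does not depend on $y$ or $r$. It is finite, and it decreases to $0$ as $k\to\infty$.

\begin{Proposition}\label{prop:sandwich}
For every rectangle $r$ and every finite $A\subset\Z^d$,
\[0\leq g(\Z^d)-g(A)\leq\sum_{y\in Y}\epsilon\big(\mathrm{dist}(y,\Z^d\setminus A)\big)\,.\]
In particular, $g(\Z^d)\leq\epsilon(0)\,\Per(\gamma)$.
\end{Proposition}

\begin{proof}
Add the vertices of $\Lambda_L\setminus A$ to $A$ one at a time, apply Lemma~\ref{lem:vertex} at each step, and let $L\to\infty$. Every point of $\gamma$ is within $\frac12$ of $Y$, so
\[e^{-\kappa\,\mathrm{dist}(x,\gamma)}\leq e^{\kappa/2}\sum_{y\in Y}e^{-\kappa|x-y|}\,.\]
Summing over $x\notin A$ gives the first claim. The second is the case $A=\emptyset$.
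\end{proof}

\section{The Perimeter Constant}\label{sec:constant}

\begin{proof}[Proof of the perimeter law in Theorem~\ref{thm:main}]
Fix integers $n>k\geq0$. On each $(d-2)$-dimensional face of $\gamma$, take a grid of points of $(\Z+\frac12)^d$ with spacing $2n+1$. Discard the points at distance less than $2n+1$ from another face. Around each remaining point, place a cube with $2n$ vertices of $\Z^d$ per side, and let $A$ be the union of these cubes. Every side of every face has length at least $m(r)$, so the number of cubes is
\[M=(1+o(1))\frac{\Per(\gamma)}{(2n+1)^{d-2}}\qquad\text{as }m(r)\to\infty\,.\]
(When $d=2$, the faces are the two points of $\gamma$ and $M=2$.)

The centers are at distance at least $2n+1$ from each other, so the cubes are disjoint and no edge joins two of them. Hence $\phi^0_A$ is a product measure. Each cube meets $r$ in one half of a middle cross-section, so all the cubes are congruent in their position relative to $r$. It follows that
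\[g(A)=M h_n\,,\]
where $h_n$, the value of $g$ on one cube, does not depend on $r$. Moreover $h_n>0$, since the cube contains a unit square with exactly one edge crossing $r$, and this square is open with positive probability.

Each cube contains at least $(2n-2k)^{d-2}$ points of $Y$ at distance at least $k$ from $\Z^d\setminus A$. In Proposition~\ref{prop:sandwich}, these points contribute at most $\epsilon(k)$ each, and all others at most $\epsilon(0)$ each. Write $\ell^-$ and $\ell^+$ for the lower and upper limits of $g(\Z^d)/\Per(\gamma)$ as $m(r)\to\infty$, and set $u_n=h_n/(2n+1)^{d-2}$. We obtain
\[u_n\leq\ell^-\leq\ell^+\leq u_n+\epsilon(k)+\epsilon(0)\left(1-\Big(\frac{2n-2k}{2n+1}\Big)^{d-2}\right)\,.\]
Letting $n\to\infty$ and then $k\to\infty$ shows that $\ell^-=\ell^+$. Their common value $c_2$ satisfies $0<u_1\leq c_2\leq\epsilon(0)<\infty$, and it does not depend on $\nu$. By \eqref{eq:g}, this completes the proof.
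\end{proof}

Only Proposition~\ref{prop:finite} uses that the cluster weight equals the modulus in the definition of frustration. The two limits for $\phi^b(V_r)$ therefore hold, with the same proofs, for any real cluster weight $q\geq1$, with flux taken in $\Z$ or modulo any integer greater than one.

\end{document}
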